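# A short proof of the critical fiber length asymptotics for finitary random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Zhang proved that finitary random interlacements on $\mathbb Z^d$, $d\ge3$, have a unique critical fiber length $T_c(u)$ at large intensity $u$, and that $uT_c(u)\to-\frac12\log(1-p_c)$. We give a short self-contained proof, which also yields the error term $O(1/u)$. Near the threshold, we sandwich the model between two Bernoulli percolations whose parameters differ by $O(1/u)$. The proof uses no multiscale renormalization, decoupling inequality, capacity estimate or sharpness theorem. We also prove the other three theorems of their paper.

## 1. Introduction

Fix $d\ge 3$ and $u,T>0$, and put $q=T/(T+1)$. A *killed walk* is a simple random walk on $\mathbb Z^d$ stopped after an independent number of steps, which equals $n\ge0$ with probability $(1-q)q^n$. From each vertex, independently, start a Poisson number of independent killed walks, with mean $2du/(T+1)$. These walks, called *fibers*, form Bowen's finitary random interlacements [1].

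Let $\omega=\omega_{u,T}$ be the set of undirected edges crossed by fibers. By ergodicity, $\omega$ has an infinite cluster with probability $0$ or $1$. In the second case we say that it *percolates*. Let $p_c$ be the threshold of Bernoulli bond percolation on $\mathbb Z^d$, and set
$$a=-\tfrac12\log(1-p_c).$$

**Theorem A.** *There are constants $U,C$, depending only on $d$, with the following property. For each $u\ge U$ there is $T_c(u)>0$ such that $\omega_{u,T}$ percolates for every $T>T_c(u)$ and for no $T<T_c(u)$. Moreover,*
$$|uT_c(u)-a|\le C/u .$$

**Theorem B.** *If $4duT<1$, then $\omega_{u,T}$ does not percolate. For every $T>0$ there is a critical intensity $u_c(T)$, above which $\omega_{u,T}$ percolates and below which it does not, and*
$$\frac1{4dT}\le u_c(T)\le \frac{a(T+1)^3}{T}.$$

### Previous results

Procaccia, Ye and Zhang [2] showed that, for each $u>0$, the model percolates for large $T$ and does not for small $T$. The upper bound in the asymptotics of Theorem A is due to Cai, Xiong and Zhang [3] and Prévost [4]. Cai and Zhang [5] proved the following, in the numbering of their January 2021 preprint.

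- **Theorem 1:** monotonicity in $T$ on a restricted range. This is Lemma 2 below.
- **Corollary 1 and Theorem 2, the main result:** $T_c(u)$ exists for large $u$, and $uT_c(u)\to a$. This is contained in Theorem A.
- **Theorems 3 and 4:** for $\delta>0$ and small $u$ there is no percolation when $T<c_\delta u^{-1/(d-1)+\delta}$, and $0<u_c(T)<\infty$ for all $T$. Both are contained in Theorem B.

The proof of the main result in [5] is the only one I know of. Its subcritical half combines exponential decay for subcritical Bernoulli percolation, a description of the fibers through capacities, a decoupling inequality, and the multiscale scheme of Rodriguez and Sznitman [6]. Its supercritical half is quoted from [3], which relies on the main theorem of [2] for large $T$.

Later work established sharpness in $u$ and continuity of $u_c$ [7], the exact order of $u_c(T)$ as $T\to\infty$ [8], and sharp asymptotics in that limit for $d\ge4$ [9].

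### What is new

The contribution is the proof of Theorem A, together with its error term, which I have not seen stated before. There are two simplifications.

1. **One conditional probability bound replaces the whole subcritical argument** (Lemma 1). The bound is an instance of a sprinkling inequality of Spinka [10, Lemma 2.2]. The observation here is that the one-step fibers already supply the sprinkling, so the inequality locates the threshold. We prove it in full, from a one-line identity.

2. **An exploration through single vertices replaces the appeal to [2]** (Lemma 3). Theorem A needs percolation of long fibers only when $u$ is large. Many fibers then pass through any given vertex, so no estimate on intersections of walks is needed. The exploration technique is standard [11], and blocks of side $\sqrt T$ are also used in [8].

The remaining arguments are included so that all four theorems of [5] are covered. Lemma 2 shortens the coupling in [5]. Theorem B is the subcriticality criterion of Ráth and Rokob [12, Lemma 1.6], proved here by counting paths, and I claim no new idea in it.

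Apart from elementary properties of Poisson processes and random walks, we use three classical facts: the central limit theorem, transience of $\mathbb Z^d$, and that the bond and site percolation thresholds of $\mathbb Z^d$ lie in $(0,1)$ [13, Chapter 1].

## 2. The Bernoulli sandwich

Write $|\gamma|$ for the number of steps of a finite nearest-neighbor path $\gamma$. Put
$$\lambda=2uq(1-q)^2=\frac{2uT}{(T+1)^3},\qquad p=1-e^{-\lambda},\qquad r=\frac qp .$$
By Poisson thinning, the numbers of fibers equal to the various paths $\gamma$ are independent Poisson variables with means
$$\mu(\gamma)=2du(1-q)^2\Big(\frac q{2d}\Big)^{|\gamma|}=\frac\lambda2\Big(\frac q{2d}\Big)^{|\gamma|-1}. \tag{1}$$
Call $\gamma$ *present* if some fiber equals $\gamma$. Different paths are present independently, and $\mathbb P(\gamma\text{ present})\le\mu(\gamma)$.

Let $\xi\subset\omega$ be the set of edges crossed by one-step fibers. Each edge carries two one-step paths, so $\xi$ is Bernoulli percolation with parameter $p$. In particular,
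$$\omega\text{ percolates if }\lambda>2a. \tag{2}$$

**Lemma 1.** *If $r\le\frac12$, then $\omega$ is stochastically dominated by Bernoulli bond percolation with parameter $\min(1,\,p+6\lambda r)$.*

*Proof.* Fix an edge $e$, a finite set of edges $F$ not containing $e$, and an event $D=\{\omega\cap F=A\}$ of positive probability. It suffices to show that
$$\mathbb P(e\in\omega\mid D)\le p+6\lambda r. \tag{3}$$
Indeed, enumerate the edges and sample $\omega$ one edge at a time, opening $e$ when an independent uniform variable $V_e$ falls below the conditional probability that $e$ is open. Then (3) gives $\omega\subset\{e:V_e\le p+6\lambda r\}$.

Let $\gamma$ be a path with $n\ge2$ steps that crosses $e$, and let $S$ be the set of its edges that lie in $F$. Since $e\notin F$, we have $|S|\le n-1$.

The set $\omega$ is a union of independently selected sets: the single edges of $\xi$, and the edge sets of the present paths with at least two steps. In such a union, conditioning on some of the sets being selected has the same effect in law as adding them. On $F$, adding $\gamma$ is the same as adding the single edges of $S$. Hence
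$$\mathbb P(D\mid\gamma\text{ present})=\mathbb P\big((\omega\cap F)\cup S=A\big)=\mathbb P(D\mid S\subset\xi)\le \frac{\mathbb P(D)}{p^{\,n-1}} .$$
By Bayes' rule and (1),
$$\mathbb P(\gamma\text{ present}\mid D)\le\frac{\mu(\gamma)}{p^{\,n-1}}=\frac\lambda2\Big(\frac r{2d}\Big)^{n-1}.$$

At most $2n(2d)^{n-1}$ paths with $n$ steps cross $e$. Also, the event $\{e\in\xi\}$ is independent of $D$. A union bound gives
$$\mathbb P(e\in\omega\mid D)\le p+\lambda\sum_{n\ge2}nr^{n-1}\le p+\lambda r\sum_{n\ge2}n2^{2-n}=p+6\lambda r. \qquad\square$$

Lemma 1 locates the transition. The next two lemmas show that there is no other transition.

## 3. Monotonicity for short fibers

**Lemma 2** ([5, Theorem 1]). *If $T_1<T_2$ and $T_1T_2\le1$, there is a coupling with $\omega_{u,T_1}\subset\omega_{u,T_2}$.*

*Proof.* At each vertex $x$, independently, take a unit-rate Poisson process on $(0,\infty)$. Attach to each of its points $t$ an independent infinite simple random walk from $x$.

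Given $T$, put $b_n=2du(1-q)q^n$. Discard the walk if $t>b_0$, and stop it after $n$ steps if $b_{n+1}<t\le b_n$. Since $b_n-b_{n+1}=2du(1-q)^2q^n$, this produces the intensities (1), simultaneously for all $T$.

For $n\ge1$, the $n$th step of the walk is used exactly when
$$t\le b_n=\frac{2du}{T+2+1/T}\cdot q^{n-1}.$$
Neither factor decreases when $T_1$ is replaced by $T_2$. For the second factor this is clear. For the first, note that
$$\Big(T_2+\frac1{T_2}\Big)-\Big(T_1+\frac1{T_1}\Big)=(T_2-T_1)\Big(1-\frac1{T_1T_2}\Big)\le0. \qquad\square$$

## 4. Percolation for long fibers

**Lemma 3.** *There are $u_0$ and $T_0\ge1$, depending only on $d$, such that $\omega_{u,T}$ percolates whenever $u\ge u_0$ and $T\ge T_0$.*

*Proof.* Partition space into *blocks* $\sqrt T\,(z+[0,1)^d)$, $z\in\mathbb Z^d$. Two blocks are adjacent if their indices are. Let $\pi(x,y)$ be the probability that a killed walk from $x$ ends at $y$, and write $\pi(x,B)=\sum_{y\in B\cap\mathbb Z^d}\pi(x,y)$. Note that $\pi(x,y)=\pi(y,x)$.

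*Step 1: endpoints.* There are $c>0$ and $T_0\ge1$ such that, for $T\ge T_0$,
$$\pi(x,B')\ge c\quad\text{whenever $B'$ is the block of $x$ or is adjacent to it.} \tag{4}$$

To see this, let $T\to\infty$. The length of a killed walk divided by $T$ converges in law to a standard exponential variable $E$. By the central limit theorem, its displacement divided by $\sqrt T$ converges in law to $\sqrt{E/d}\,Z$, where $Z$ is an independent standard Gaussian vector. This limit gives positive mass to every open cube. The set $(B'-x)/\sqrt T$ is a unit cube inside $[-2,2]^d$, so it contains one of the finitely many open cells of the grid $\frac12\mathbb Z^d$ in $[-2,2]^d$. This proves (4).

*Step 2: fibers through a given vertex.* Let $G<\infty$ be the expected number of visits of an unkilled simple random walk to its starting point, so that $\pi(x,x)\le(1-q)G$. Let $h(y,x)$ be the probability that a killed walk from $y$ visits $x$. By the Markov property at the first visit,
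$$\pi(x,y)=\pi(y,x)=h(y,x)\,\pi(x,x)\le(1-q)\,G\,h(y,x).$$

Let $x$ be a vertex of a block $B$, and let $B'$ be adjacent to $B$. The number of fibers that start in $B$, visit $x$ and end in $B'$ is Poisson with mean
$$2du(1-q)\sum_{y\in B\cap\mathbb Z^d}h(y,x)\,\pi(x,B')\ \ge\ \frac{2du}{G}\,\pi(x,B)\,\pi(x,B')\ \ge\ \frac{2dc^2u}{G}.$$

Call $x$ *good* if such a fiber exists for each of the $2d$ blocks $B'$ adjacent to $B$. This event depends only on the fibers starting in $B$, and has probability at least $1-2d\,e^{-2dc^2u/G}$.

Fix $s<1$ above the site percolation threshold of $\mathbb Z^d$. Choose $u_0$ so that this lower bound is at least $s$ for $u\ge u_0$. By also requiring an independent, suitably biased coin at $x$ to show heads, we arrange that every vertex is good with probability exactly $s$.

*Step 3: exploration.* We test blocks one at a time, each at most once and at a single vertex. A test reveals the fibers starting in the block and the coin of that vertex. It *succeeds* if the vertex is good.

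Begin by testing the block of the origin at the origin. While some untested block is adjacent to a successful one, let $B'$ be the first such block in a fixed enumeration. The success of its neighbor has revealed a fiber that passes through the neighbor's test vertex and ends in $B'$. Choose one such fiber by a fixed rule, and test $B'$ at its endpoint.

By induction, every test vertex is joined to the origin in $\omega$. Each test vertex is determined before any fiber starting in its block is revealed. So, given the past, each test succeeds with probability $s$. The tests therefore have the same law as the exploration of the cluster of the origin in site percolation with parameter $s$. With positive probability they never stop, and then the cluster of the origin in $\omega$ is infinite. $\square$

## 5. Proof of Theorem A

Throughout, $u$ is large and constants depend only on $d$. First let $T\le2a/u$. Then $\lambda\le4a$ and $\lambda=2uT+O(1/u)$. Since $1/p=1+1/(e^\lambda-1)\le1+1/\lambda$,
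$$r\le q+\frac q\lambda=q+\frac{(T+1)^2}{2u}=O(1/u).$$

So Lemma 1 applies. It sandwiches $\omega$ between Bernoulli percolations with parameters $p$ and $p+6\lambda r$, both of which equal
$$1-e^{-2uT}+O(1/u).$$
The function $t\mapsto1-e^{-2t}$ equals $p_c$ at $t=a$, and its derivative is at least $2e^{-4a}$ on $[0,2a]$. Hence, for a suitable constant $C$ and all large $u$, the model percolates at $T_+$ and does not percolate at $T_-$, where
$$T_\pm=\frac au\pm\frac C{u^2}\in(0,1).$$

By Lemma 2, percolation is monotone in $T$ on $(0,1]$. So there is $T_c\in[T_-,T_+]$ such that the model does not percolate for $T<T_c$ and percolates for $T_c<T\le1$.

It remains to treat $T\ge1$. For $1\le T\le T_0$ we have $\lambda\ge2u/(T_0+1)^3>2a$, so the model percolates by (2). For $T\ge T_0$ it percolates by Lemma 3. $\square$

## 6. Proof of Theorem B

At most $(n+1)(2d)^n$ paths with $n$ steps visit a given vertex. By (1),
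$$m:=\sum_{\gamma\ni0}|\gamma|\,\mu(\gamma)\le d\lambda\sum_{n\ge1}n(n+1)q^{n-1}=\frac{2d\lambda}{(1-q)^3}=4duT.$$

Form a graph by joining two distinct vertices whenever they lie on a common present path. It has the same clusters as $\omega$, and it is almost surely locally finite because $m<\infty$.

If the cluster of the origin is infinite, this graph contains a geodesic $0=x_0,x_1,\dots,x_k$ for every $k$. Choose present paths $\gamma_i$ containing $x_{i-1}$ and $x_i$. These paths are distinct, since a repetition would shorten the geodesic.

Given distinct paths $\gamma_1,\dots,\gamma_k$ are all present with probability at most $\prod_i\mu(\gamma_i)$. Once $x_{i-1}$ and $\gamma_i\ni x_{i-1}$ are fixed, there are at most $|\gamma_i|$ choices of $x_i$. A union bound and translation invariance therefore give
$$\mathbb P(\text{the cluster of $0$ is infinite})\le m^k\le(4duT)^k$$
for every $k$. This proves the first assertion.

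Finally, $\omega_{u,T}$ is stochastically increasing in $u$, by superposition of Poisson processes. So $u_c(T)$ exists. Its lower bound is the first assertion, and its upper bound is (2). $\square$

## References

[1] L. Bowen, *Finitary random interlacements and the Gaboriau–Lyons problem*, Geom. Funct. Anal. 29 (2019), 659–689.

[2] E. B. Procaccia, J. Ye and Y. Zhang, *Percolation for the finitary random interlacements*, ALEA 18 (2021), 265–287.

[3] Z. Cai, Y. Xiong and Y. Zhang, *On (non-)monotonicity and phase diagram of finitary random interlacement*, Entropy 23 (2021), 69.

[4] A. Prévost, *Percolation for the Gaussian free field and random interlacements via the cable system*, PhD thesis, Universität zu Köln, 2020.

[5] Z. Cai and Y. Zhang, *Some rigorous results on the phase transition of finitary random interlacements*, Electron. Commun. Probab. 26 (2021), 1–11; arXiv:2101.08010.

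[6] P.-F. Rodriguez and A.-S. Sznitman, *Phase transition and level-set percolation for the Gaussian free field*, Comm. Math. Phys. 320 (2013), 571–601.

[7] Z. Cai, E. B. Procaccia and Y. Zhang, *Continuity and uniqueness of percolation critical parameters in finitary random interlacements*, arXiv:2109.11756.

[8] Z. Cai and Y. Zhang, *On the exact orders of critical value in finitary random interlacements*, arXiv:2112.01136.

[9] Y. Bi, Z. Cai, X. Li, B. Ráth and Y. Zhang, *Asymptotics for the percolation threshold of finitary random interlacements in four and higher dimensions*, arXiv:2510.14734.

[10] Y. Spinka, *Finitary codings and stochastic domination for Poisson representable processes*, arXiv:2506.04797.

[11] G. R. Grimmett and J. M. Marstrand, *The supercritical phase of percolation is well behaved*, Proc. Roy. Soc. London Ser. A 430 (1990), 439–457.

[12] B. Ráth and S. Rokob, *Percolation of worms*, arXiv:2107.03259.

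[13] G. R. Grimmett, *Percolation*, 2nd ed., Springer, 1999.
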